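\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}
{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ga}{\mathbf\Gamma}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\dx}{\,\mathrm dx}
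\newcommand{\dy}{\,\mathrm dy}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\Wel}{W^{\mathrm{el}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\smallskip\noindent\textsc{#1. Step: #2.}\ }
\allowdisplaybreaks
\begin{document}

\begin{center}\Large
Sharp existence results and energy balance for\\
diffuse interface models of phase separation and damage
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract:}
We study multi-component Cahn-Hilliard and Allen-Cahn systems with logarithmic chemical energy, coupled with elasticity and uni-directional damage. Heinemann and Kraus proved existence of weak solutions under pure Dirichlet conditions for the displacement and for the gradient energy tensor $\Ga=\gamma\,\mathrm{Id}$. We remove the first hypothesis and find the exact range of the second: weak solutions exist for all data if and only if $\Ga$ acts on admissible gradients as a tensor product $G\otimes H$. For every other $\Ga$, existence fails on every smooth domain for an open set of initial concentrations, although a variational inequality remains solvable. For smooth clamped bodies whose stiffness depends only on the damage, we also prove in every space dimension that the strain belongs to $L^4$ in space and time. Every weak solution then satisfies the energy balance and the pointwise damage flow rule.

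\section{Introduction}

An alloy under load ages in two ways: its components demix, and micro-cracks lower its stiffness. Heinemann and Kraus \cite{HK11,HK13} described both effects in one model, which joins elastic Cahn-Hilliard and Allen-Cahn systems with the gradient damage theory of \cite{FN96}. The body is a bounded Lipschitz domain $\Omega\subseteq\R^n$. Its state consists of the displacement $u$, the concentrations $c=(c_1,\dots,c_N)$ with $\sum_kc_k=1$, and the damage variable $z\in[0,1]$, where $z=1$ means sound material. The free energy is
\[
\E(u,c,z)=\int_\Omega\tfrac12\Ga\nabla c:\nabla c+\tfrac12|\nabla z|^2+\theta\sum_{k=1}^Nc_k\log c_k+W(e(u),c,z)\dx,
\]
where $e(u)$ is the symmetric gradient and $W(e,c,z):=\Wel(e,c,z)+\frac12c\cdot Ac$. With the chemical potential $w$ and the dissipation density $\rho(\dot z)=-\alpha\dot z+\frac\beta2\dot z^2+I_{(-\infty,0]}(\dot z)$, the evolution is
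\begin{equation}\tag{$S_0$}\label{S0}
\left\{\begin{aligned}
&\partial_tc=-\cS w,\qquad w=\PP\big(-\mathrm{div}(\Ga\nabla c)+\theta\log c+W_{,c}\big),\\
&\mathrm{div}\,W_{,e}=0,\qquad 0\in\partial\rho(\partial_tz)-\Delta z+W_{,z}+\partial I_{[0,\infty)}(z).
\end{aligned}\right.
\end{equation}
Here $\PP$ is the orthogonal projection onto the vectors with zero sum. The operator $\cS$ is $-\mathrm{div}(\mathbb M\nabla\,\cdot)$ for Cahn-Hilliard (C-H) systems and $\mathbb M$ for Allen-Cahn (A-C) systems. We prescribe $c(0)=c^0$, $z(0)=z^0$ and $u=b$ on $D\subseteq\partial\Omega$. All other boundary conditions are the natural ones.

For polynomial chemical energies, \cite[Theorem 2.5]{HK13} gives weak solutions for general $D$ and $\Ga$. For the logarithmic energy, \cite[Theorem 2.6]{HK13} requires $D=\partial\Omega$ and $\Ga=\gamma\,\mathrm{Id}$. These hypotheses come from the method of \cite{EL91,Gar05}, in which the equation for $w$ is tested with a power of the regularized logarithm. In both theorems the damage inclusion is replaced by a one-sided variational inequality and an energy inequality.

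The first objective of this work is to decide whether the two extra hypotheses can be dropped. The condition $D=\partial\Omega$ can. The condition on $\Ga$ can be relaxed to a product structure, and no further (Theorems \ref{thm:ex} and \ref{thm:non}). The second objective is to recover the damage inclusion and the energy balance from the weak formulation (Theorem \ref{thm:flow}).

Scalar anisotropic Cahn-Hilliard equations with logarithmic energy are treated in \cite{GKW23}. Variational inequalities are used for a ternary logarithmic system in \cite{GLNS24}. The closest precedent for our non-existence result is due to Miranville and Zelik \cite{MZ10}. They showed that, under dynamic boundary conditions, a scalar solution can reach a pure phase on the boundary and violate the boundary condition. In our case the boundary condition is homogeneous, and the effect is caused by the coupling between the components.

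For viscous damage in elastic bodies, the energy balance is known for the Laplacian in two dimensions \cite{KRZ13,Neg19,ABN19}. In three dimensions it is known when $\Delta z$ is replaced by a fractional operator of higher order or by a $q$-Laplacian with $q>n$ \cite{KRZ13,KRZ19}. For a viscoelastic model with the Laplacian, \cite{LRR24} provides global weak and local strong solutions. We know of no earlier global energy balance for the damage law in \eqref{S0} with $n\ge3$. Our proof uses that $z$ is a bounded subsolution, so that it oscillates on only boundedly many scales around a given point. This principle is familiar from elliptic systems with a one-sided condition, cf.~\cite{GG82}. We combine it with the level set method of Caffarelli and Peral \cite{CP98}.

The paper is organized as follows. Section 2 contains the notions of solution and the main results, and Section 3 treats the stationary problems. Existence is proved in Section 4 and non-existence in Section 5. The strain estimate follows in Section 6, and the energy balance in Section 7.

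\textit{Notation.} We set $\Omega_t=(0,t)\times\Omega$ and
\[
\Sigma_+=\Big\{c\in[0,1]^N\,\Big|\,\sum_kc_k=1\Big\},\quad T\Sigma=\Big\{p\in\R^N\,\Big|\,\sum_kp_k=0\Big\},\quad \K=H^1(\Omega;\Sigma_+).
\]
The vertices of $\Sigma_+$ are $\mathbf e_1,\dots,\mathbf e_N$, and $\mathbf m$ is its barycentre. Logarithms of vectors are taken componentwise. The spaces $H^1_+$, $H^1_-$ and $H^1_D$ consist of the $H^1$-functions which are non-negative, non-positive and zero on $D$, respectively. The $L^p(\Omega)$-norm is $\|\cdot\|_p$. Positive constants $C,\kappa$ may change from line to line.

\section{Existence theorem}
\subsection{Weak formulation}

Let $Y=H^1(\Omega;T\Sigma)$ and $\langle\cS w,\zeta\rangle=\int_\Omega\mathbb M\nabla w:\nabla\zeta\dx$ for C-H systems. Let $Y=L^2(\Omega;T\Sigma)$ and $\langle\cS w,\zeta\rangle=\int_\Omega\mathbb Mw\cdot\zeta\dx$ for A-C systems. We abbreviate
\[
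\phi(c)=\theta\sum_kc_k\log c_k,\qquad\J(c)=\int_\Omega\tfrac12\Ga\nabla c:\nabla c+\phi(c)\dx .
\]
The following is the notion of \cite[Definition 2.3]{HK13} for the logarithmic energy.

\begin{definition}[Weak solution]\label{def:weak}
A quadruple $(u,c,w,z)$ is a weak solution of \eqref{S0} if
\begin{enumerate}
\item[(i)] $u-b\in L^\infty(0,T;H^1_D)$, $c\in L^\infty(0,T;H^1)$ with values in $\K$, $w\in L^2(0,T;Y)$, and $z\in L^\infty(0,T;H^1_+)\cap H^1(0,T;L^2)$ with $z(0)=z^0$ and $\partial_tz\le0$,
\end{enumerate}
and if the following holds for a.e.\ $t\in(0,T)$:
\begin{enumerate}
\item[(ii)] $c(t)-c^0=-\int_0^t\cS w\ds$ in $Y^\star$;
\item[(iii)] $\log c(t)\in L^1$ and, for all $\zeta\in H^1(\Omega;T\Sigma)\cap L^\infty$,
\[
\int_\Omega\Ga\nabla c:\nabla\zeta+(\theta\log c+W_{,c}-w)\cdot\zeta\dx=0;
\]
\item[(iv)] $\int_\Omega W_{,e}:e(\zeta)\dx=0$ for all $\zeta\in H^1_D(\Omega;\R^n)$;
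\item[(v)] there is $r\in(H^1\cap L^\infty)^\star$ with $\langle r,z-\zeta\rangle\ge0$ for all $\zeta\in H^1_+\cap L^\infty$ and
\[
\int_\Omega\nabla z\cdot\nabla\zeta+(W_{,z}-\alpha+\beta\partial_tz)\zeta\dx\ge-\langle r,\zeta\rangle\quad\text{for all }\zeta\in H^1_-\cap L^\infty;
\]
\item[(vi)] with $u^0$ the minimizer of $\E(\cdot,c^0,z^0)$ on $b(0)+H^1_D$,
\begin{multline*}
\E(u(t),c(t),z(t))+\int_{\Omega_t}\beta|\partial_tz|^2-\alpha\partial_tz\dx\ds+\int_0^t\langle\cS w,w\rangle\ds\\
\le\E(u^0,c^0,z^0)+\int_{\Omega_t}W_{,e}:e(\partial_tb)\dx\ds .
\end{multline*}
\end{enumerate}
\end{definition}

\begin{definition}[Variational solution]
A variational solution is defined in the same way, with (iii) replaced by
\begin{enumerate}
\item[(iii')] $\J(v)\ge\J(c(t))+\int_\Omega(w-W_{,c})\cdot(v-c(t))\dx$ for all $v\in\K$.
\end{enumerate}
\end{definition}
By convexity of $\J$, every weak solution is a variational solution.

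\subsection{Assumptions and main results}
The following assumptions are in force throughout.
\begin{enumerate}
\item[(i)] \textit{Setting.} $n\ge1$, $N\ge2$, $\alpha,\beta,\theta,T>0$, and $\mathcal H^{n-1}(D)>0$.
\item[(ii)] \textit{Energy densities.} $A\in\R^{N\times N}$ is symmetric. The function $\Wel\ge0$ is of class $C^1$ and, with some $\eta>0$, satisfies for symmetric $e,e'$, for $c\in\Sigma_+$ and $z\in[0,1]$
\begin{gather}
\eta|e-e'|^2\le\big(\Wel_{,e}(e,c,z)-\Wel_{,e}(e',c,z)\big):(e-e'),\tag{A1}\label{A1}\\
\Wel+|\Wel_{,e}|^2+|\Wel_{,c}|+|\Wel_{,z}|\le C(|e|^2+1).\tag{A2}\label{A2}
\end{gather}
\item[(iii)] \textit{Tensors.} $\mathbb M=\mathbb M\PP$ is symmetric and positive definite on $T\Sigma$. The tensor $\Ga\in\mathcal L(\R^{N\times n})$ is symmetric and positive definite.
\item[(iv)] \textit{Data.} $b\in W^{1,1}(0,T;W^{1,\infty}(\Omega;\R^n))$, $z^0\in H^1(\Omega;[0,1])$ and $c^0\in\K$. For C-H systems, $\int_\Omega c^0_k\dx>0$ for all $k$.
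\end{enumerate}
They are implied by the assumptions of \cite[Theorem 2.6]{HK13}.

\begin{definition}
We call $\Ga$ \emph{separable} if there are symmetric positive definite $G\in\mathcal L(T\Sigma)$ and $H\in\R^{n\times n}$ such that $\Ga X:X=GXH:X$ for all $X\in\R^{N\times n}$ with columns in $T\Sigma$.
\end{definition}
Separability means $\Ga\nabla c:\nabla c=\sum_{i,j}H_{ij}\,G\partial_ic\cdot\partial_jc$. Arbitrary cross-gradient coefficients are allowed, provided all components share one anisotropy. Every $\Ga$ is separable if $N=2$ or $n=1$. For $N\ge3$ and $n\ge2$, the tensor given by $\Ga X:X=|X|^2+\eps X_{11}^2$ is not separable for any $\eps>0$.

\begin{theorem}[Existence theorem]\label{thm:ex}
System \eqref{S0} has a variational solution. Every variational solution satisfies $c_k>0$ a.e.\ in $\Omega_T$ and $\log c_k\in L^2(0,T;L^1(\Omega))$ for all $k$. If $\Ga$ is separable, every variational solution is a weak solution.
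\end{theorem}

\begin{theorem}[Non-existence theorem]\label{thm:non}
Suppose that $\Ga$ is not separable and that $\partial\Omega$ is of class $C^\infty$. Let $\Wel$ be independent of $c$ with $\Wel(0,z)=0$, and let $b=0$, $z^0=1$. Then, for C-H as well as for A-C systems, there is a non-empty relatively $H^1$-open set of initial values $c^0\in\K$ for which \eqref{S0} has no weak solution on $[0,T]$. This set contains functions in $C^\infty(\overline\Omega)$ with $\min_k\min_{\overline\Omega}c^0_k>0$.
\end{theorem}

Hence \emph{weak solutions exist for all admissible data if and only if $\Ga$ is separable.}

\begin{theorem}[Energy balance and flow rule]\label{thm:flow}
Let $n$ and $\Ga$ be arbitrary, let $\partial\Omega$ be of class $C^2$, and let $D=\partial\Omega$. Assume
\[
\Wel(e,c,z)=\tfrac12\CC(z)(e-e^*(c)):(e-e^*(c)),
\]
where $e^*$ is affine and $\CC\in C^1([0,1];\mathcal L(\R^{n\times n}_{\rm sym}))$ has symmetric values. Assume that $\CC(0)$ and $\CC'(z)$, $0<z\le1$, are positive definite. Then every variational solution, and in particular every weak solution, has the following properties.
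\begin{enumerate}
\item[(a)] $\|\nabla u(t)\|_{2p}^2\le C_p(1+\|\partial_tz(t)\|_p)$ for $1<p<\infty$ and a.e.\ $t$. In particular, $\nabla u\in L^4(\Omega_T)$.
\item[(b)] Equality holds in Definition \ref{def:weak} (vi) for a.e.\ $t$.
\item[(c)] For a.e.\ $t$, $\Delta z(t)$ is a Radon measure with non-negative singular part. The density $(\Delta z)^a$ of its absolutely continuous part satisfies
\[
\beta\partial_tz=-\chi_{\{z>0\}}\big[W_{,z}-\alpha-(\Delta z)^a\big]^+\quad\text{a.e.\ in }\Omega_T .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem covers $\CC(z)=(z+\tilde\eta)\CC_0$ and $\CC(z)=(z^2+\tilde\eta)\CC_0$ with $\tilde\eta>0$. The identity in (c) is the inclusion in \eqref{S0}, read pointwise with $(\Delta z)^a$. A singular part can occur: for $\Omega=(-1,1)$, $b=0$, $e^*=0$ and $0<\kappa\le\min\{\alpha,1\}$, the profile $z=\kappa(|x|-x^2/2)$ is stationary.
\end{remark}

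\section{The stationary problems}

For $f\in L^1(\Omega;\R^N)$ let $\G(f)$ be the minimizer of $\J(v)-\int_\Omega f\cdot v\dx$ on $\K$. It exists by the direct method. Since $D^2\phi\ge\theta\,\mathrm{Id}$ on $\Sigma_+$, the function $c=\G(f)$ is unique and satisfies
\begin{equation}\label{eq:strong}
\J(v)\ge\J(c)+\int_\Omega f\cdot(v-c)\dx+\kappa\|v-c\|_{H^1}^2\quad\text{for all }v\in\K .
\end{equation}
Condition (iii') says that $c(t)=\G(w-W_{,c})$. For $\zeta\in H^1(\Omega;T\Sigma)\cap L^\infty$ we write
\[
\Lambda_f(\zeta)=\int_\Omega\Ga\nabla c:\nabla\zeta+(\theta\log c-f)\cdot\zeta\dx,\qquad c=\G(f).
\]
Part (i) of the next lemma shows that this is well defined. Testing with constants, as in (i) and (iv), goes back to \cite{KNP95}.

\begin{lemma}\label{lem:G}
Let $c=\G(f)$.
\begin{enumerate}
\item[(i)] We have $\|\log c\|_1\le C(1+\|f\|_1)$, and $\Lambda_f(v-c)\ge0$ for all $v\in\K$.
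\item[(ii)] If $\G(f')=c$, then $\PP f'=\PP f$.
\item[(iii)] If $f_j\rightharpoonup f$ in $L^2$, then $\G(f_j)\to c$ in $H^1$.
\item[(iv)] Let $f=w-F$ with $w\in H^1(\Omega;T\Sigma)$, and let $\dashint_\Omega c_k\ge m_*>0$ for all $k$. Then $\|w\|_{H^1}\le C(m_*)(1+\|F\|_1+\|\nabla w\|_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Compare $c$ with $c+s(v-c)$ and let $s\searrow0$. The quotients $s^{-1}(\phi(c+s(v-c))-\phi(c))$ are bounded above and decrease, so monotone convergence applies. For $v=\mathbf m$ their limit is $\frac\theta N\sum_k\log c_k-\phi(c)$, and we obtain
\[
\frac\theta N\sum_k\int_\Omega|\log c_k|\dx\le\int_\Omega f\cdot(c-\mathbf m)-\phi(c)\dx .
\]
In particular $c_k>0$ a.e. For general $v$ the limit is therefore $\theta\log c\cdot(v-c)$, which gives $\Lambda_f(v-c)\ge0$.

(ii) For $\zeta\in H^1(\Omega;T\Sigma)\cap L^\infty$ and small $s$, both functions $c\pm s\,c_1\cdots c_N\zeta$ lie in $\K$. Thus $\Lambda_f$ and $\Lambda_{f'}$ vanish at $c_1\cdots c_N\zeta$. Subtracting gives the claim, since $c_1\cdots c_N>0$ a.e.

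(iii) By \eqref{eq:strong}, $2\kappa\|\G(f_j)-c\|_{H^1}^2\le\int_\Omega(f_j-f)\cdot(\G(f_j)-c)\dx$. Hence $\G(f_j)$ is bounded in $H^1$ and precompact in $L^2$, so the right side tends to $0$.

(iv) Let $\bar w,\bar c$ be the mean values. Taking $v=\mathbf e_k$ in \eqref{eq:strong} and using Poincar\'e's inequality gives $\bar w\cdot(\mathbf e_k-\bar c)\le C(1+\|F\|_1+\|\nabla w\|_2)$. If $\bar w_k$ is the largest entry of $\bar w\in T\Sigma$, the left side is $\sum_l\bar c_l(\bar w_k-\bar w_l)\ge m_*\max_l|\bar w_l|$.
\end{proof}

The next lemma replaces the higher integrability argument of \cite{Gar05,HK13}.

\begin{lemma}\label{lem:sep}
If $\Ga$ is separable, then $\Lambda_f=0$ for every $f\in L^1$.
\end{lemma}
\begin{proof}
For $0<\eps<1/N$ let $\pi_\eps$ be the nearest point projection of $\Sigma_+$ onto $\{c\in\Sigma_+\,|\,\min_kc_k\ge\eps\}$ in the norm $|p|_G=(Gp\cdot p)^{1/2}$. Comparison with $(1-N\eps)c+N\eps\,\mathbf m$ shows $|\pi_\eps(c)-c|\le C\eps$.

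Let $c=\G(f)$. Since $\pi_\eps$ is $1$-Lipschitz for $|\cdot|_G$, we have $|\partial_\xi\pi_\eps(c)|_G\le|\partial_\xi c|_G$ a.e.\ for every direction $\xi$. Writing $H=\sum_i\xi_i\otimes\xi_i$, we find
\[
\Ga\nabla c:\nabla(\pi_\eps(c)-c)=\sum_iG\partial_{\xi_i}c\cdot\big(\partial_{\xi_i}\pi_\eps(c)-\partial_{\xi_i}c\big)\le0 .
\]
If $\zeta\in H^1(\Omega;T\Sigma)$ and $|\zeta|\le1$, then $\pi_\eps(c)+\eps\zeta\in\K$. Lemma \ref{lem:G} (i) yields
\[
\Lambda_f(\zeta)\ge-\eps^{-1}\Lambda_f(\pi_\eps(c)-c)\ge-C\int_{\{\min_kc_k<\eps\}}|\theta\log c-f|\dx .
\]
The right side tends to $0$ with $\eps$, because $c_k>0$ a.e.\ and the integrand is in $L^1$. Now replace $\zeta$ by $-\zeta$.
\end{proof}

For the damage variable we use the following variant of \cite[Lemma 5.3]{HK11}.

\begin{lemma}\label{lem:trunc}
Let $z\in H^1(\Omega;[0,1])$ and $f\in L^1(\Omega)$. If $\int_\Omega\nabla z\cdot\nabla\zeta+f\zeta\dx\ge0$ for all $\zeta\in H^1$ with $-z\le\zeta\le0$, then
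\[
\int_\Omega\nabla z\cdot\nabla\zeta+\chi_{\{z>0\}}f\zeta\dx\ge0\quad\text{for all }\zeta\in H^1_-\cap L^\infty .
\]
\end{lemma}
\begin{proof}
Test with $\eps\zeta_\eps$, where $\zeta_\eps=\max\{\zeta,-z/\eps\}$. We have $\nabla z\cdot\nabla\zeta_\eps\le\chi_{\{z>-\eps\zeta\}}\nabla z\cdot\nabla\zeta$, and $\zeta_\eps\to\chi_{\{z>0\}}\zeta$ boundedly. Let $\eps\searrow0$ and use $\nabla z=0$ a.e.\ on $\{z=0\}$.
\end{proof}

Finally, for measurable $(c,z):\Omega\to\Sigma_+\times[0,1]$ let $\mathcal U(t,c,z)$ be the minimizer of $\int_\Omega W(e(u),c,z)\dx$ on $b(t)+H^1_D$. By \eqref{A1}, \eqref{A2} and Korn's inequality it exists, is characterized by the equation in Definition \ref{def:weak} (iv), and satisfies $\|\mathcal U(t,c,z)\|_{H^1}\le C$.

\begin{lemma}\label{lem:U}
If $t_j\to t$ and $(c_j,z_j)\to(c,z)$ in $L^2$, then $u_j=\mathcal U(t_j,c_j,z_j)$ converges to $u=\mathcal U(t,c,z)$ in $H^1$.
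\end{lemma}
\begin{proof}
Testing both equations with $u_j-u-b(t_j)+b(t)$ gives
\[
\eta\|e(u_j-u)\|_2^2\le C\|W_{,e}(e(u),c_j,z_j)-W_{,e}(e(u),c,z)\|_2+C\|b(t_j)-b(t)\|_{H^1}.
\]
The right side tends to $0$ by dominated convergence, and Korn's inequality concludes the proof.
\end{proof}

\section{Existence of weak solutions of \eqref{S0} -- separable case}

We work with the logarithm itself, without regularization. The derivatives of $W$ are averaged along each time step, as in discrete gradient schemes (cf.~\cite{DN91}). This gives the energy inequality with the right constants.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
The second and third assertions follow from Lemma \ref{lem:G} (i) and Lemma \ref{lem:sep} with $f=w-W_{,c}\in L^2(0,T;L^1)$. It remains to construct a variational solution.

\step{1}{the discrete scheme}
Let $\tau=T/M$ with $M\in\mathbb N$, and $b^m=b(m\tau)$. Given $(u^{m-1},c^{m-1},z^{m-1})$, put $\tilde e=e(u^{m-1}+b^m-b^{m-1})$. For $(\hat c,\hat z)\in\mathcal X:=L^2(\Omega;\Sigma_+\times[0,1])$ define
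\[
(F_c,F_z)=\int_0^1(W_{,c},W_{,z})\big(\tilde e,\,(1-s)c^{m-1}+s\hat c,\,(1-s)z^{m-1}+s\hat z\big)\ds .
\]
By \eqref{A2}, this is a bounded continuous map from $\mathcal X$ to $L^1$. Let $(c,z)$ minimize
\[
\J(c)+\frac1{2\tau}\big\langle c-c^{m-1},\cS^{-1}(c-c^{m-1})\big\rangle+\int_\Omega F_c\cdot c+\frac12|\nabla z|^2+(F_z-\alpha)z+\frac\beta{2\tau}|z-z^{m-1}|^2\dx
\]
among $c\in\K$ and $z\in H^1$ with $0\le z\le z^{m-1}$. For C-H systems we also require $\int_\Omega c=\int_\Omega c^0$, and $\cS$ is inverted on functions of mean zero. By strong convexity, $(\hat c,\hat z)\mapsto(c,z)$ is a continuous map of $\mathcal X$ into itself, and its range is bounded in $H^1$. Schauder's theorem gives a fixed point $(c^m,z^m)$, with corresponding $F_c^m,F_z^m$. We set $u^m=\mathcal U(m\tau,c^m,z^m)$.

Let $\tilde w=-\cS^{-1}(c^m-c^{m-1})/\tau$. By convexity, $c^m$ minimizes $\J(v)-\int_\Omega(\tilde w-F^m_c)\cdot v\dx$ among the admissible $v$. For A-C systems put $w^m=\tilde w$. For C-H systems, the minimum value is a finite convex function of the prescribed mean in $\Sigma_+$. It has a subgradient $|\Omega|\lambda\in T\Sigma$ at the relative interior point $\dashint_\Omega c^0$, and we put $w^m=\tilde w+\lambda$. In both cases, with $\dot z^m=(z^m-z^{m-1})/\tau$,
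\begin{gather}
c^m-c^{m-1}=-\tau\cS w^m,\qquad c^m=\G(w^m-F^m_c),\label{eq:d1}\\
\int_\Omega\nabla z^m\cdot\nabla\zeta+(F^m_z-\alpha+\beta\dot z^m)\zeta\dx\ge0\quad\text{if }0\le z^m+\zeta\le z^{m-1}.\label{eq:d2}
\end{gather}
Lemma \ref{lem:trunc} and $F^m_z-\alpha+\beta\dot z^m\le[F^m_z]^+$ give, for all $\zeta\in H^1_-\cap L^\infty$,
\begin{equation}\label{eq:d3}
\int_\Omega\nabla z^m\cdot\nabla\zeta+(F^m_z-\alpha+\beta\dot z^m)\zeta\dx\ge\int_{\{z^m=0\}}[F^m_z]^+\zeta\dx .
\end{equation}

\step{2}{the energy estimate}
At the fixed point,
\[
F^m_c\cdot(c^m-c^{m-1})+F^m_z(z^m-z^{m-1})=W(\tilde e,c^m,z^m)-W(\tilde e,c^{m-1},z^{m-1}).
\]
We compare $c^m$ with $c^{m-1}$ in \eqref{eq:d1}, take $\zeta=z^{m-1}-z^m$ in \eqref{eq:d2}, and use the minimality of $u^m$. With $\E^m=\E(u^m,c^m,z^m)$, this yields
\begin{multline}\label{eq:d4}
\E^m-\E^{m-1}+\tau\langle\cS w^m,w^m\rangle+\tau\int_\Omega\beta|\dot z^m|^2-\alpha\dot z^m\dx\\
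\le\int_{(m-1)\tau}^{m\tau}\int_\Omega W_{,e}\big(e(u^{m-1}+b(s)-b^{m-1}),c^{m-1},z^{m-1}\big):e(\partial_tb(s))\dx\ds .
\end{multline}
The $u^m$ are bounded in $H^1$. Hence the right sides sum to at most $C\|\partial_tb\|_{L^1(0,T;H^1)}$, and the $F^m_c,F^m_z$ are bounded in $L^1$.

\step{3}{passing to the limit}
By Step 2 and Lemma \ref{lem:G} (iv), the piecewise constant interpolant $w_\tau$ is bounded in $L^2(0,T;Y)$. The linear interpolants of $c^m-c^0$ and of $z^m$ are bounded in $L^\infty(0,T;H^1)$, and in $H^1(0,T;Y^\star)$ and $H^1(0,T;L^2)$, respectively. By \cite{Sim87}, a subsequence of them converges in $C([0,T];L^2)$.

Along a subsequence, the piecewise constant interpolants therefore satisfy $(c_\tau,z_\tau)(t)\to(c,z)(t)$ in $L^2$ and weakly in $H^1$ for every $t$. Moreover $w_\tau\rightharpoonup w$ in $L^2(0,T;Y)$ and $\dot z_\tau\rightharpoonup\partial_tz$ in $L^2(\Omega_T)$. By Lemma \ref{lem:U}, $u_\tau(t)\to u(t):=\mathcal U(t,c(t),z(t))$ in $H^1$. The same limits hold for the interpolants shifted by one step. Then \eqref{A2} and Vitali's theorem give
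\[
(F_{c,\tau},F_{z,\tau})\to(W_{,c},W_{,z})(e(u),c,z)\quad\text{in }L^1(\Omega_T).
\]
Properties (i), (ii) and (iv) follow. Property (vi) follows by summing \eqref{eq:d4} and using lower semicontinuity.

For (iii') and (v), we multiply the minimality inequality in \eqref{eq:d1} and inequality \eqref{eq:d3} by a bounded non-negative function of time, and integrate. The products $F_{c,\tau}\cdot c_\tau$ converge in $L^1$, since $c_\tau$ is bounded and converges in measure. Along a further subsequence, $\limsup\chi_{\{z_\tau=0\}}\le\chi_{\{z=0\}}$ a.e. In the limit we obtain (iii'), and (v) with $r=-\chi_{\{z=0\}}[W_{,z}]^+$. The exceptional set of times can be chosen independently of the test function, since $\K$ and the sets $H^1(\Omega;[-k,0])$ have countable dense subsets.
\end{proof}

\section{Non-existence of weak solutions of \eqref{S0} -- non-separable case}

For $\xi,\xi'\in\R^n$ define $\Ga_{\xi\xi'}\in\mathcal L(T\Sigma)$ by $\Ga_{\xi\xi'}p\cdot p'=\Ga(p\otimes\xi'):(p'\otimes\xi)$. Then $\Ga_{\xi\xi'}^t=\Ga_{\xi'\xi}$, and $\Ga_{\xi\xi}$ is positive definite for $\xi\neq0$.

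\begin{lemma}\label{lem:alg}
If $\Ga$ is not separable, there are orthonormal $\nu,\omega\in\R^n$, an index $k$ and $p\in T\Sigma$ such that $p_k=0$ and $(\Ga_{\nu\nu}^{-1}\Ga_{\nu\omega}p)_k<0$.
\end{lemma}
\begin{proof}
Suppose not. Then each $B=\Ga_{\nu\nu}^{-1}\Ga_{\nu\omega}$ preserves all hyperplanes $\{p_k=0\}$ of $T\Sigma$, so $(Bp)_k=\lambda_kp_k$ for some numbers $\lambda_k$. As $\sum_k\lambda_kp_k=0$ for all $p\in T\Sigma$, the $\lambda_k$ are equal. By linearity, $\Ga_{\xi\xi'}\in\R\,\Ga_{\xi\xi}$ for all $\xi,\xi'$.

Fix $\xi_0\ne0$ and put $G=\Ga_{\xi_0\xi_0}$. For a dense set of $\xi$ we have $\Ga_{\xi_0\xi}\neq0$. For such $\xi$, the operator $\Ga_{\xi\xi_0}=\Ga_{\xi_0\xi}^t$ is a non-zero multiple of both $G$ and $\Ga_{\xi\xi}$. By continuity, $\Ga_{\xi\xi}\in\R G$ for all $\xi$. Hence $\Ga_{\xi\xi'}=(H\xi\cdot\xi')G$ with $H$ symmetric and positive definite, so $\Ga$ is separable.
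\end{proof}

The next proposition shows that the stationary equation can fail, and that its failure is stable. The proof uses a first integral along normal lines, in the spirit of the one-dimensional example in \cite{MZ10}.

\begin{proposition}\label{prop:N}
Let $\Ga$ be non-separable and $\partial\Omega$ smooth. There is a weakly sequentially continuous function $\mathcal N:L^2(\Omega;T\Sigma)\to\R$, not identically zero, such that $\mathcal N(f)=0$ whenever $\Lambda_f=0$.
\end{proposition}
\begin{proof}
\step{1}{coordinates}
Take $\nu,\omega,p$ from Lemma \ref{lem:alg}, with $k=1$ after relabelling. At a point of $\overline\Omega$ where $x\cdot\nu$ is minimal, the inner normal is $\nu$. Take this point as the origin, $\omega$ as the first axis and $\nu$ as the last. Locally $\Omega=\{x_n>\gamma(x')\}$ with $\nabla\gamma(0)=0$. The coordinates $y=(x',x_n-\gamma(x'))$ preserve volume. In them, for $T\Sigma$-valued gradients,
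\[
\Ga\nabla c:\nabla\zeta=\sum_{i,j}a_{ij}(y')\,\partial_jc\cdot\partial_i\zeta,\qquad a_{ij}=\Ga_{\nabla y_i\nabla y_j}.
\]
The coefficients are smooth and do not depend on $y_n$. Put $a=a_{nn}$, $B'=\{|y'|<R\}$ and $U=B'\times(0,R)$. Let $\mathbf m'=(0,\frac1{N-1},\dots,\frac1{N-1})$. We choose $R$ so small that the chart covers the half-cylinder of size $2R$ and that, on $\overline{B'}$,
\begin{equation}\label{eq:sign}
(a^{-1}a_{n1}p)_1<0,\qquad(\mathbf m'+y_1p)_k>0\quad\text{for }k\ge2 .
\end{equation}

\step{2}{tangential regularity and definition of $\mathcal N$}
Let $f\in L^2(\Omega;T\Sigma)$ and $c=\G(f)$. Let $D_h$ be a difference quotient in a direction $y_i$ with $i<n$. Let $0\le\chi\le1$ be a cutoff function in the chart with $\chi=1$ on $U$, and put $\zeta=D_{-h}(\chi^2D_hc)$. Then $c+\frac{h^2}2\zeta$ is pointwise a convex combination of $c$ and its two translates, so $\Lambda_f(\zeta)\ge0$. Moreover,
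\[
\int\log c\cdot\zeta\dy=-\int\chi^2D_h\log c\cdot D_hc\dy\le0 .
\]
Ellipticity and Young's inequality, as in the usual difference quotient argument, now give
\begin{equation}\label{eq:tang}
\sum_{i<n}\|\partial_i\nabla c\|_{L^2(U)}\le C(\|f\|_2+\|\nabla c\|_2)\le C(1+\|f\|_2).
\end{equation}
We may therefore define $q\in H^1(U)$, $g\in L^2(U)$ and $I\in L^1(U)$ by
\[
q=-a^{-1}\sum_{j<n}a_{nj}\partial_jc,\quad g=f+\sum_{i<n}\sum_{j\le n}\partial_i(a_{ij}\partial_jc)-a\partial_nq,\quad I=\tfrac12a\partial_nc\cdot\partial_nc-\phi(c).
\]
Fix $\psi\in C_c^\infty(B'\times(-R,R))$ with $\psi\ge0$ and $\psi(0)>0$, and set
\[
\mathcal N(f)=\int_{B'\times\{0\}}\psi\big(\tfrac12aq\cdot q-\phi(c)\big)\dy'+\int_UI\,\partial_n\psi-\psi\,g\cdot\partial_nc\dy .
\]
If $f_j\rightharpoonup f$, then $\G(f_j)\to c$ in $H^1$ by Lemma \ref{lem:G} (iii). By \eqref{eq:tang}, the corresponding functions satisfy $q_j\rightharpoonup q$ in $H^1(U)$ and $g_j\rightharpoonup g$ in $L^2(U)$. The trace operator into $L^2$ is compact, so $\mathcal N(f_j)\to\mathcal N(f)$.

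\step{3}{the first integral}
Suppose that, for a.e.\ $y'$, the function $c(y',\cdot)$ belongs to $W^{2,1}(0,R)$ and solves
\begin{equation}\label{eq:ode}
a\,\partial_n^2c=\theta\,\PP\log c-g .
\end{equation}
On almost every line, $\log c$ is integrable and $\partial_nc$ is bounded. Hence $\partial_n\phi(c)=\theta\log c\cdot\partial_nc$, as one sees by replacing $c_k$ with $c_k+\eps$ and letting $\eps\searrow0$. Thus $\partial_nI=-g\cdot\partial_nc$, and integrating $\partial_n(\psi I)$ gives
\begin{equation}\label{eq:N}
\mathcal N(f)=\frac12\int_{B'\times\{0\}}\psi\,\big(aq\cdot q-a\partial_nc\cdot\partial_nc\big)\dy' .
\end{equation}
Now let $\Lambda_f=0$, and put $S=a(\partial_nc-q)=\sum_ja_{nj}\partial_jc$. Integration by parts in the tangential variables yields
\[
\int_US\cdot\partial_n\zeta+(\theta\,\PP\log c-g-a\partial_nq)\cdot\zeta\dy=0\quad\text{for }\zeta\in C_c^\infty(B'\times[0,R);T\Sigma).
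\]
Choosing products of functions of $y'$ and of $y_n$, we see that $S(y',\cdot)\in W^{1,1}(0,R)$ and $S(y',0)=0$ for a.e.\ $y'$, and that \eqref{eq:ode} holds. So $\partial_nc=q$ on $B'\times\{0\}$, and $\mathcal N(f)=0$ by \eqref{eq:N}.

\step{4}{a state with a boundary reaction}
Let $\vartheta\in C_c^\infty(B';[0,1])$ equal $1$ near $0$. On $B'$ define
\[
c^\partial=(1-\vartheta)\mathbf m+\vartheta(\mathbf m'+y_1p),\qquad q^\partial=-a^{-1}\sum_{j<n}a_{nj}\partial_jc^\partial .
\]
Then $c^\partial_k>0$ for $k\ge2$, and $c^\partial_1=(1-\vartheta)/N$ vanishes exactly on the compact set $Z=\{\vartheta=1\}$. On $Z$ we have $\nabla\vartheta=0$, so $q^\partial=-a^{-1}a_{n1}p$ and $q^\partial_1>0$ there by \eqref{eq:sign}. Choose a smooth $\mu\ge0$ supported in $Z$ with $\mu(0)>0$, so small that
\[
d:=q^\partial-\mu\,a^{-1}\PP\mathbf e_1\quad\text{satisfies}\quad d_1>0\text{ on }Z.
\]
By compactness there are $\kappa>0$ and $0<\eps<R$ with $(c^\partial+y_nd)_k\ge\kappa y_n$ for $0\le y_n\le\eps$ and all $k$. Let $\vartheta_0\in C_c^\infty([0,\eps);[0,1])$ equal $1$ near $0$, and set
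\[
c^*=\mathbf m+\vartheta_0(y_n)\big(c^\partial+y_nd-\mathbf m\big)\ \text{ in }U,\qquad c^*=\mathbf m\ \text{ elsewhere}.
\]
Then $c^*\in\K\cap C^\infty(\overline\Omega)$ and $\log c^*\in L^2$. Hence $f^*=\PP(\theta\log c^*-\mathrm{div}(\Ga\nabla c^*))$ belongs to $L^2$. On $B'\times\{0\}$ we have $a(\partial_nc^*-q^\partial)=-\mu\PP\mathbf e_1$. Integration by parts gives, for $v\in\K$,
\[
\int_\Omega\Ga\nabla c^*:\nabla(v-c^*)+(\theta\log c^*-f^*)\cdot(v-c^*)\dx=\int_{B'\times\{0\}}\mu\,(v_1-c^\partial_1)\dy'\ge0,
\]
because $\mu c_1^\partial=0$. By convexity, $c^*=\G(f^*)$. Equation \eqref{eq:ode} holds by the definition of $f^*$. So \eqref{eq:N} gives $\mathcal N(f^*)=\frac12\int_{B'}\psi\mu\,(q_1^\partial+d_1)\dy'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
By continuity and density there is a smooth $f^0:\overline\Omega\to T\Sigma$ with $\mathcal N(f^0)\ne0$. Put $\bar c=\G(f^0)$. Its components are positive a.e. We claim that no initial value in some neighbourhood of $\bar c$ in $\K$ admits a weak solution. Smooth functions with strictly positive components are dense in $\K$, so the claim proves the theorem.

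Let $\mathcal F(v)=\J(v)+\frac12\int_\Omega v\cdot Av\dx$. We have $\PP(f^0+A\bar c)\in Y$ and $\|v-\bar c\|_2^2\le\|v-\bar c\|_{H^1}\|v-\bar c\|_{Y^\star}$. Therefore \eqref{eq:strong}, Young's inequality and the boundedness of $\Sigma_+$ imply
\begin{equation}\label{eq:low}
\mathcal F(v)\ge\mathcal F(\bar c)-C\|v-\bar c\|_{Y^\star}\quad\text{for all }v\in\K .
\end{equation}
Suppose that initial values $c^{0,j}\to\bar c$ in $H^1$ admit weak solutions $(u^j,c^j,w^j,z^j)$. Put
\[
\delta_j=\|c^{0,j}-\bar c\|_{H^1}+|\mathcal F(c^{0,j})-\mathcal F(\bar c)|+\tfrac1j,\qquad\mathcal D_j(t)=\int_0^t\langle\cS w^j,w^j\rangle\ds .
\]
Then $\delta_j\to0$. By the choice of $\Wel$, $b$ and $z^0$, the energy inequality implies $\mathcal F(c^j(t))+\mathcal D_j(t)\le\mathcal F(c^{0,j})$. The diffusion equation gives $\|c^j(t)-c^{0,j}\|_{Y^\star}\le C(t\mathcal D_j(t))^{1/2}$. Together with \eqref{eq:low}, these yield
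\[
\mathcal D_j(t)\le C\delta_j+C(t\mathcal D_j(t))^{1/2},\qquad\text{hence}\qquad\mathcal D_j(t)\le C(\delta_j+t).
\]
So there are times $t_j\in(0,\delta_j)$ at which Definition \ref{def:weak} (iii) holds and
\[
\langle\cS w^j(t_j),w^j(t_j)\rangle\le C,\qquad\|c^j(t_j)-\bar c\|_{Y^\star}\le C\delta_j .
\]
The functions $f_j=w^j(t_j)-\PP Ac^j(t_j)$ are bounded in $L^2$. For C-H systems this uses Lemma \ref{lem:G} (iv). They satisfy $c^j(t_j)=\G(f_j)$ and $\Lambda_{f_j}=0$, so $\mathcal N(f_j)=0$. Let $f$ be a weak limit point. Then $\mathcal N(f)=0$, and $\G(f)=\bar c$ by Lemma \ref{lem:G} (iii). Lemma \ref{lem:G} (ii) gives $f=f^0$, a contradiction.
\end{proof}

\section{Higher integrability of the strain tensor}

From now on the assumptions of Theorem \ref{thm:flow} hold and $(u,c,w,z)$ is a variational solution. In Definition \ref{def:weak} (v) we have $\langle r,\zeta\rangle\le0$ whenever $z+\zeta\ge0$. So Lemma \ref{lem:trunc} shows that, for a.e.\ $t$ and all $\psi\in H^1_+\cap L^\infty$,
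\begin{equation}\label{eq:xi}
\langle\xi,\psi\rangle:=-\int_\Omega\nabla z\cdot\nabla\psi+\chi_{\{z>0\}}(W_{,z}-\alpha+\beta\partial_tz)\psi\dx\ge0 .
\end{equation}
In this section we fix such a time, at which (iv) also holds, and set
\[
y=u-b,\quad\hat e=e(u)-e^*(c),\quad F=|\nabla y|^2,\quad\Theta=|\nabla z|^2+zW_{,z},\quad g=\alpha-\beta\partial_tz .
\]
All these functions are extended by zero outside $\Omega$. We have $\Theta,g\ge0$, $\int F\le C$ and $|\hat e-e(y)|\le C$, where the constants depend only on the data. The uncentred maximal operator is denoted by $M$.

We use four standard facts. They hold for $x,x'\in\Omega$ and $r\le r_0$, where $r_0\le\frac12$ depends only on $\Omega$.
\begin{enumerate}
\item[(F1)] \textit{Gaussian bounds} \cite{GS11}. For $0<s\le1$, the Neumann heat kernel of $\Omega$ satisfies
\[
C^{-1}s^{-n/2}\exp(-C|x-x'|^2/s)\le p_s(x,x')\le Cs^{-n/2}\exp(-|x-x'|^2/(Cs)).
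\]
\item[(F2)] \textit{Reverse H\"older inequality} (\cite[Chapter V]{Gia83}; see also \cite[Section 5]{HK13}). Since $y\in H^1_0$ solves a uniformly elliptic elasticity system with bounded data, there is $q>1$ with
\[
\Big(\dashint_{B_r(x)}F^q\Big)^{1/q}\le C\Big(1+\dashint_{B_{2r}(x)}F\Big).
\]
\item[(F3)] \textit{Constant coefficients} \cite[Chapter 5]{GM12}. Let $\bar z\in[0,1]$. If $v\in H^1(\Omega\cap B_r(x))$ solves $\mathrm{div}(\CC(\bar z)e(v))=0$ and vanishes on $\partial\Omega\cap B_r(x)$, then
\[
\sup_{\Omega\cap B_{r/2}(x)}|\nabla v|^2\le Cr^{-n}\int_{\Omega\cap B_r(x)}|\nabla v|^2 .
\]
\item[(F4)] \textit{Poincar\'e's inequality} holds on $\Omega\cap B_r(x)$ with constant $Cr$. Indeed, these sets are star-shaped with respect to balls of radius comparable to $r$.
\end{enumerate}

\begin{lemma}[Summability over scales]\label{lem:dini}
There is $C_1$ such that, for all $x\in\R^n$, $R\le1$ and $R_j=2^{-j}R$,
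\[
\sum_{j\ge0}R_j^2\dashint_{B_{R_j}(x)}\Theta\le C_1\big(1+R^2Mg(x)\big).
\]
\end{lemma}
\begin{proof}
Let $k$ be any index such that $B_{R_k}(x)$ contains a point $x'\in\Omega$. Let $P_s$ be the Neumann heat semigroup. Inequality \eqref{eq:xi} with $\psi=z\,p_s(x',\cdot)$ gives
\[
P_s\Theta(x')\le P_sg(x')-\frac12\int_\Omega\nabla(z^2)\cdot\nabla p_s(x',\cdot)=P_sg(x')+\frac12\frac{\mathrm d}{\mathrm ds}P_s(z^2)(x').
\]
We integrate over $R_k^2/4<s<R^2$. The last term contributes at most $\frac12$, because $0\le z\le1$. On this interval $|x-x'|\le2\sqrt s$, so (F1) gives $P_sg(x')\le CMg(x)$. It also gives $P_s\Theta(x')\ge\kappa\dashint_{B_{R_j}(x)}\Theta$ for $R_j^2/4<s<R_j^2$ and $j\le k$. This bounds the sum up to $k$. Balls which do not meet $\Omega$ contribute nothing.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
There is $C_2$ with the following property. For each $\eps\in(0,1)$ there are $\delta>0$ and $\lambda_1\ge1$ such that, if $x\in\Omega$, $r\le r_0$, $\lambda\ge\lambda_1$ and
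\[
\dashint_{B_{2r}(x)}F\le\lambda,\qquad\dashint_{B_r(x)}\Theta\le\delta\max\{\lambda,r^{-2}\},
\]
then $F\le C_2\lambda+F'$ in $B_{r/2}(x)$ for some $F'\ge0$ with $\int_{\R^n}F'\le\eps\lambda|B_r|$.
\end{lemma}
\begin{proof}
Write $B=B_r(x)$. For a constant $\bar z\in[0,1]$, let $v\in y+H^1_0(\Omega\cap B)$ solve $\mathrm{div}(\CC(\bar z)e(v))=0$. Put $F'=2|\nabla(y-v)|^2$ on $\Omega\cap B$ and $F'=0$ elsewhere. Testing both equations with $y-v$ and using Korn's inequality, we get
\begin{equation}\label{eq:cmp}
\dashint_BF'\le C\dashint_B|\CC(z)-\CC(\bar z)|^2|\hat e|^2+C .
\end{equation}
In particular $\int_{\Omega\cap B}|\nabla v|^2\le C\lambda r^n$, and (F3) gives the pointwise bound. It remains to choose $\bar z$ so that the integral on the right of \eqref{eq:cmp} is small compared with $\lambda$.

\textbf{Case 1:} $\lambda\ge r^{-2}$. Take $\bar z=0$. For each $\eps'>0$, the tensor $z\CC'(z)$ is uniformly positive definite on $[\eps',1]$. Hence $|\CC(z)-\CC(0)|^2|\hat e|^2\le C\eps'|\hat e|^2+C_{\eps'}\,zW_{,z}$. The integral is thus at most $(C\eps'+C_{\eps'}\delta)\lambda$.

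\textbf{Case 2:} $\lambda<r^{-2}$. Let $\bar z$ be the mean of $z$ over $\Omega\cap B$. By (F4), $\int_{\Omega\cap B}|z-\bar z|^2\le C\delta r^n$. By H\"older's inequality, (F2) and $|z-\bar z|\le1$, the integral is at most $C\delta^{1-1/q}\lambda$.

We now choose $\eps'$ small, then $\delta$ small, and $\lambda_1$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow} (a)]
\step{1}{level sets}
We consider dyadic cubes $Q$ which meet $\Omega$. For each of them fix $x_Q\in Q\cap\Omega$, and let $r_Q$ be four times its diameter. Let $Q^*$ be the concentric ball of radius $3r_Q$. It contains $B_{2r_Q}(x_Q)$, and $Q'\subseteq Q$ implies $Q'^*\subseteq Q^*$. Put
\[
F_Q=|B_{2r_Q}|^{-1}\int_{Q^*}F .
\]
Let $\mathcal Q_\lambda$ be the family of maximal cubes with $F_Q>\lambda$, and let $E_\lambda$ be their union. We take $\lambda\ge\lambda_0$, where $\lambda_0\ge\lambda_1$ is so large that all these cubes have $r_Q\le r_0$. Then $|E_\lambda|\le C$, and $\{F>\lambda\}\subseteq E_\lambda$ up to a null set. By maximality, $F_Q\le2^n\lambda$ for $Q\in\mathcal Q_\lambda$. Call $Q\in\mathcal Q_\lambda$ \emph{good} if
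\[
\dashint_{B_{r_Q}(x_Q)}\Theta\le\delta\max\{\lambda,r_Q^{-2}\},
\]
and \emph{bad} otherwise.

\step{2}{decay in good cubes}
Let $K=\max\{32^n,(3/2)^n(2^nC_2+1)\}$. Each $Q'\in\mathcal Q_{K\lambda}$ lies in a unique $Q\in\mathcal Q_\lambda$, and $K\lambda<F_{Q'}\le(r_Q/r_{Q'})^n2^n\lambda$. Hence $r_{Q'}\le r_Q/16$ and $Q'^*\subseteq B_{r_Q/2}(x_Q)$.

If $Q$ is good, Lemma \ref{lem:comp} applies at the level $2^n\lambda$. The choice of $K$ forces $\dashint_{Q'^*}F'>\lambda$, so $Q'\subseteq\{MF'>\lambda\}$. The weak type estimate for $M$ gives
\begin{equation}\label{eq:good}
|E_{K\lambda}\cap Q|\le C_3\,\eps\,|Q|\quad\text{for good }Q\in\mathcal Q_\lambda .
\end{equation}
Neither $K$ nor $C_3$ depends on $\eps$. We fix $\eps$ with $C_3\eps\le\frac14K^{-p}$, and this fixes $\delta$ and $\lambda_0$.

\step{3}{counting bad cubes}
Put $\delta'=2^{-n-3}\delta/C_1$ and $J=\lceil2^{n+1}C_1/\delta\rceil$. Let $x\in E_{K^m\lambda}$ satisfy $Mg(x)\le\delta'\lambda$, and let $Q_i\in\mathcal Q_{K^i\lambda}$, $0\le i\le m$, be the cubes containing $x$. They have different sizes. We claim that at most $J$ of them are bad.

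If $Q_i$ is bad and $r=r_{Q_i}$, then $B_r(x_{Q_i})\subseteq B_{2r}(x)$, and so
\begin{equation}\label{eq:bad}
(2r)^2\dashint_{B_{2r}(x)}\Theta\ge2^{-n}\delta\max\{\lambda r^2,1\}.
\end{equation}
Let $r$ belong to the largest bad cube, and apply Lemma \ref{lem:dini} with $R=2r$. The sum in that lemma is at most $C_1+2^{-n-1}\delta\lambda r^2$. By \eqref{eq:bad}, its first term is at least $2^{-n}\delta\lambda r^2$. Hence $2^{-n-1}\delta\lambda r^2\le C_1$, and the sum is at most $2C_1$. Each bad cube contributes a separate term of size at least $2^{-n}\delta$, which proves the claim.

\step{4}{summation}
Let $m>J$, and let $\mathcal I\subseteq\{0,\dots,m-1\}$ have $m-J$ elements. Consider the cubes of $\mathcal Q_{K^m\lambda}$ whose ancestors $Q_i$, $i\in\mathcal I$, are all good. By iterating \eqref{eq:good}, their total measure is at most $(4K^p)^{J-m}|E_\lambda|$. There are at most $2^m$ such sets $\mathcal I$, so Step 3 gives
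\[
|E_{K^m\lambda}|\le2^m(4K^p)^{J-m}|E_\lambda|+|\{Mg>\delta'\lambda\}| .
\]
Fix $m$ with $2^{-m}(4K^p)^J\le\frac12$. Multiplying by $K^{mp}\lambda^{p-1}$ and integrating over $(\lambda_0,L)$, we obtain
\[
\int_{K^m\lambda_0}^{K^mL}\lambda^{p-1}|E_\lambda|\,\mathrm d\lambda\le\frac12\int_{\lambda_0}^L\lambda^{p-1}|E_\lambda|\,\mathrm d\lambda+C\int_{\R^n}(Mg)^p .
\]
We absorb the first term on the right and let $L\to\infty$. The maximal theorem gives $\|F\|_p^p\le C(1+\|g\|_p^p)$, which is the asserted estimate. For $p=2$ it yields $\nabla u\in L^4(\Omega_T)$, since $\partial_tz\in L^2(\Omega_T)$.
\end{proof}

\section{Energy balance and flow rule}

It remains to reverse the energy inequality. We use time translations in place of the Riemann sums that are customary for unilateral evolutions, cf.~\cite{Neg19}.

\begin{proof}[Proof of Theorem \ref{thm:flow} (b) and (c)]
By (a), $W_{,z}\in L^2(\Omega_T)$. So for a.e.\ $s$, the functional $\xi(s)$ in \eqref{eq:xi} is continuous on $H^1$ and non-negative on $H^1_+$. Write $\delta_hv=v(s+h)-v(s)$ for $h>0$. Functions without an argument are evaluated at $s$.

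\step{1}{a lower estimate for the increments}
Condition (iii') gives
\[
\delta_h\J(c)\ge\int_\Omega(w-W_{,c})\cdot\delta_hc\dx .
\]
Since $\delta_hz=0$ on $\{z=0\}$, convexity and \eqref{eq:xi} give
\[
\delta_h\tfrac12\|\nabla z\|_2^2\ge\langle\xi,-\delta_hz\rangle+\int_\Omega(\alpha-\beta\partial_tz-W_{,z})\,\delta_hz\dx .
\]
Convexity in $\hat e$ gives
\[
\delta_h\Wel\ge\CC(z)\hat e:\delta_h\hat e+\tfrac12(\delta_h\CC(z))\,\hat e(s+h):\hat e(s+h).
\]
By (iv), and because $e^*$ is affine, the integral of $\CC(z)\hat e:\delta_h\hat e$ equals that of $W_{,e}:e(\delta_hb)+\Wel_{,c}\cdot\delta_hc$. Adding these estimates, we find
\begin{equation}\label{eq:inc}
\delta_h\E\ge\int_\Omega w\cdot\delta_hc+(\alpha-\beta\partial_tz)\delta_hz+W_{,e}:e(\delta_hb)\dx+\langle\xi,-\delta_hz\rangle+R_h,
\end{equation}
where
\[
R_h=\int_\Omega\tfrac12A\delta_hc\cdot\delta_hc+\tfrac12(\delta_h\CC(z))\,\hat e(s+h):\hat e(s+h)-W_{,z}\,\delta_hz\dx .
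\]

\step{2}{the energy balance}
Let $0<t_1<t_2<T$. On $(t_1,t_2)$ we have, as $h\searrow0$,
\begin{gather*}
h^{-1}\delta_hc\to-\cS w\text{ in }L^2(Y^\star),\qquad\delta_hc\to0\text{ in }L^2(Y),\qquad h^{-1}\delta_hb\to\partial_tb\text{ in }L^1(H^1),\\
h^{-1}\delta_h(z,\CC(z))\to(\partial_tz,\CC'(z)\partial_tz)\text{ in }L^2(L^2),\qquad\hat e(\cdot+h)\to\hat e\text{ in }L^4(L^4).
\end{gather*}
The last convergence is where (a) is needed. It follows that $h^{-1}\int_{t_1}^{t_2}R_h\ds\to0$.

Let $\Psi(t)$ be the left side minus the right side of (vi). Divide \eqref{eq:inc} by $h$ and integrate. For Lebesgue points $t_1<t_2$ of $\Psi$ we obtain
\begin{equation}\label{eq:Psi}
\Psi(t_2)-\Psi(t_1)\ge\limsup_{h\searrow0}\frac1h\int_{t_1}^{t_2}\langle\xi,-\delta_hz\rangle\ds\ge0 .
\end{equation}
As $t_1\searrow0$ outside a null set, $(c,z)(t_1)\rightharpoonup(c^0,z^0)$ in $H^1$, and $u(t_1)\to u^0$ in $H^1$ by Lemma \ref{lem:U}. Thus $\liminf\Psi(t_1)\ge0$, and \eqref{eq:Psi} gives $\Psi\ge0$ a.e. Since $\Psi\le0$ a.e.\ by (vi), this proves (b).

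\step{3}{the flow rule}
As a distribution in $\Omega$,
\[
\xi=\Delta z-\chi_{\{z>0\}}(W_{,z}-\alpha+\beta\partial_tz).
\]
It is non-negative, hence a Radon measure. This proves the first assertion of (c). Let $\xi^a\ge0$ be the density of its absolutely continuous part. Then $\int_\Omega\xi^a\psi\dx\le\langle\xi,\psi\rangle$ for all $\psi\in H^1_+$. For $\psi\in C^\infty(\overline\Omega)$ this follows by cutting off near $\partial\Omega$, and the general case follows from Fatou's lemma.

By (b), the upper limit in \eqref{eq:Psi} is zero. Fatou's lemma then gives $\xi^a\,\partial_tz=0$ a.e.\ in $\Omega_T$. On $\{z>0\}$ we therefore have
\[
-\beta\partial_tz-\xi^a=W_{,z}-\alpha-(\Delta z)^a,\qquad-\partial_tz\ge0,\qquad\xi^a\ge0,\qquad\xi^a\,\partial_tz=0 .
\]
So $-\beta\partial_tz$ is the positive part of $W_{,z}-\alpha-(\Delta z)^a$. On $\{z=0\}$ we have $\partial_tz=0$ a.e.
\end{proof}

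\section{Conclusion}

For the logarithmic system \eqref{S0}, the results above show the following.
\begin{itemize}
\item Mixed boundary conditions for the displacement cause no obstruction to existence, even on Lipschitz domains and for inhomogeneous elastic energies.
\item Weak solutions exist for all data exactly when $\Ga$ is separable. The variational inequality (iii') is solvable for every $\Ga$.
\item Under the assumptions of Theorem \ref{thm:flow}, the weak formulation implies the energy balance and the pointwise flow rule in every dimension, with the ordinary Laplacian in the damage law.
\end{itemize}
We have not proved the last statement for mixed boundary conditions or for a stiffness that depends on $c$, and we do not address uniqueness.

\end{document}
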